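\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ri}{\operatorname{ri}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A formula for extending convex functions to a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Ball and Horner that every proper
lower semicontinuous convex function on a hyperplane is the boundary value of a
finite smooth convex function on an open half-space. The extension is given by
a single formula and is real-analytic. As an application, the pairs of convex
functions on parallel hyperplanes that can be joined by a finite convex
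function are characterized.
\end{abstract}

\noindent{\bf Keywords} convex extension, log-sum-exp, recession function

\section{Introduction}
\label{intro}

This note gives a short proof of the following theorem of Ball and Horner
\cite[Theorem 1]{ballhorner}. We state it in a slightly stronger form, in which
the extension is real-analytic rather than just smooth, and one function has
all the listed properties at once.

\begin{theorem}
\label{main}
For every proper lower semicontinuous convex $\Phi:\R^n\to(-\infty,\infty]$
there is a lower semicontinuous convex
$\varphi:[0,\infty)\times\R^n\to(-\infty,\infty]$ with the following
properties:
\begin{enumerate}
\item[(i)] $\varphi(0,\cdot)=\Phi$;
\item[(ii)] $\varphi(x,y)\to\Phi(y)$ as $x\to0+$, for every $y\in\R^n$;
\item[(iii)] $\varphi$ is finite and real-analytic on $(0,\infty)\times\R^n$;
\item[(iv)] if $\Phi\geq0$, then $\varphi\geq0$;
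\item[(v)] if $\Phi$ is continuous as a map into $(-\infty,\infty]$, then so is
$\varphi$;
\item[(vi)] if $\Phi$ is strictly convex on $\dom\Phi=\{y:\Phi(y)<\infty\}$,
then $\varphi$ is strictly convex on $(0,\infty)\times\R^n$.
\end{enumerate}
\end{theorem}

The extension can also be made decreasing in $x$, at the cost of (iv) (see
Remark \ref{decreasing}). Restricting it to $x=1/j$ then gives an approximation
result.

\begin{corollary}
Every proper lower semicontinuous convex function on $\R^n$ is the pointwise
limit of an increasing sequence of real-analytic convex functions.
\end{corollary}

The proof in \cite{ballhorner} proceeds in stages. A finite extension is built
first, either as a supremum of penalized affine minorants of $\Phi$ or by
infimal convolution. It is modified in one way for (iv) and in another for
(vi). It is then mollified at a scale depending on $x$, after which its
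behaviour at $x=0$ has to be established again. Here we write down the final
extension directly, in \eqref{formula}. One pair of inequalities gives lower
semicontinuity, (ii), (iv) and (v), and one use of the convexity of the
exponential gives both convexity and (vi). The only result of convex analysis
that we need is that $\Phi$ is the supremum of its affine minorants.

The formula combines two known ideas. The first, from the first proof of
\cite[Proposition 1]{ballhorner}, is to subtract from each affine minorant a
multiple of $x$ that is superlinear in its coefficients. The second is the
classical replacement of $\max_k a_k$ by $x\ln\sum_k e^{a_k/x}$. Calafiore,
Gaubert and Possieri \cite{cgp} use finite sums of this kind to approximate
continuous convex functions on compact convex sets. Their Lemma 2 and
Proposition 1 are the counterparts, for finite sums and fixed $x$, of our bounds
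\eqref{bounds} and of our proof of (vi). Berndtsson \cite{berndtsson} uses an
integral version as an approximation step in a different extension problem.
Our convexity calculation merges the standard ones for the log-sum-exp function
and for perspectives \cite[Sections 3.1.5, 3.2.6]{boyd}. A weighted series over
countably many half-spaces was used by Azagra and Ferrera \cite{azagraferrera}
to construct a smooth convex function with a prescribed set of minimizers.

In Section \ref{interpolation}, which is not needed for the proof, we apply
Theorem \ref{main} to solve the interpolation problem posed in
\cite[Remark 4]{ballhorner}.

\section{Proof of Theorem \ref{main}}

Identify an affine function $\ell(y)=\alpha+b\cdot y$ with the point
$(\alpha,b)\in\R^{n+1}$, and write $|\ell|$ for its Euclidean norm. The set $S$
of all affine $\ell\leq\Phi$ is nonempty, and its pointwise supremum is $\Phi$
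\cite[Theorem 12.1]{rockafellar}. Choose a sequence $\ell_k=(\alpha_k,b_k)$,
$k\geq0$, that is dense in $S$, starting with $\ell_0=0$ if $\Phi\geq0$. Then
\begin{equation}
\label{sup}
\Phi(y)=\sup_{\ell\in S}\ell(y)=\sup_{k\geq0}\ell_k(y)
\qquad\text{for all }y\in\R^n.
\end{equation}
Put $c_k=k+|\ell_k|^2$. Define $\varphi(0,y)=\Phi(y)$, so that (i) holds, and
\begin{equation}
\label{formula}
\varphi(x,y)=x\ln\sum_{k=0}^\infty\exp\Big(\frac{\ell_k(y)}{x}-c_k\Big)
\qquad\text{for }x>0.
\end{equation}

\medskip\noindent{\it Analyticity.}
On the ball of radius $R$ about $0$ in $\C^{n+1}$, the $k$th term of
\[
Z(s,z)=\sum_{k=0}^\infty\exp(\alpha_ks+b_k\cdot z-c_k)
\]
has modulus at most $\exp(R|\ell_k|-|\ell_k|^2-k)\leq e^{R^2/4}e^{-k}$. The
series thus converges locally uniformly, so $Z$ is entire. Since $Z>0$ on
$\R^{n+1}$ and $\varphi(x,y)=x\ln Z(1/x,y/x)$, we obtain (iii).

\medskip\noindent{\it Boundary behaviour.}
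The sum in \eqref{formula} is at least its $k$th term, and at most
$e^{\Phi(y)/x}\sum_je^{-j}$. As $\sum_je^{-j}<e$, it follows that
\begin{equation}
\label{bounds}
\ell_k(y)-c_kx\leq\varphi(x,y)\leq\Phi(y)+x\qquad\text{for all }k,
\end{equation}
and this is also true for $x=0$. The lower bound and \eqref{sup} give
\[
\liminf_{(x,y')\to(0,y)}\varphi(x,y')\geq\sup_k\ell_k(y)=\Phi(y),
\]
so $\varphi$ is lower semicontinuous. The upper bound now gives (ii) and (v).
If $\Phi\geq0$, the lower bound with $k=0$ is (iv).

\medskip\noindent{\it Convexity.}
For $i=1,2$ let $(x_i,y_i)\in(0,\infty)\times\R^n$, and set
\[
t_i=\varphi(x_i,y_i),\qquad u_i(\ell)=\frac{\ell(y_i)-t_i}{x_i}.
\]
Then \eqref{formula} says that $\sum_ke^{u_i(\ell_k)-c_k}=1$. For
$\lambda\in(0,1)$ let
\[
(x,y,t)=\lambda(x_1,y_1,t_1)+(1-\lambda)(x_2,y_2,t_2),\qquad
\mu=\frac{\lambda x_1}{x}\in(0,1).
\]
Every affine $\ell$ satisfies $(\ell(y)-t)/x=\mu u_1(\ell)+(1-\mu)u_2(\ell)$.
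Hence, by the convexity of the exponential,
\begin{equation}
\label{convex}
e^{(\varphi(x,y)-t)/x}
=\sum_{k=0}^\infty e^{\mu u_1(\ell_k)+(1-\mu)u_2(\ell_k)-c_k}
\leq\mu+(1-\mu)=1.
\end{equation}
Thus $\varphi(x,y)\leq t$, and $\varphi$ is convex on the open half-space. It
is convex on the closed half-space too, being by (ii) and (iii) the pointwise
limit of the convex functions $\varphi(\cdot+\varepsilon,\cdot)$ as
$\varepsilon\to0+$.

\medskip\noindent{\it Strict convexity.}
Suppose that equality holds in \eqref{convex}. Since the exponential is
strictly convex, $u_1(\ell_k)=u_2(\ell_k)$ for all $k$, and so $u_1=u_2$ on $S$
by density. If $\ell\in S$ then $\ell-1\in S$, and
$u_i(\ell)-u_i(\ell-1)=1/x_i$. Hence $x_1=x_2$, and therefore
$\ell(y_1)-\ell(y_2)=t_1-t_2$ for every $\ell\in S$. By \eqref{sup},
\[
\Phi\big(z+s(y_1-y_2)\big)=\Phi(z)+s(t_1-t_2)
\qquad\text{for all }z\in\dom\Phi,\ s\in\R.
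\]
If $\Phi$ is strictly convex on $\dom\Phi$, this forces $y_1=y_2$. This proves
(vi), and with it the theorem. \qed

\begin{remark}
\label{decreasing}
The question of finding a smooth extension that decreases in $x$ is raised in
\cite[Remark 2]{ballhorner}. The function $\varphi(x,y)-x$ is one. Indeed
$\varphi(x,y)/x\to\ln Z(0,0)$ as $x\to\infty$, so by convexity
$\partial_x\varphi\leq\ln Z(0,0)<1$ for $x>0$. Together with (ii), this shows
that $\varphi(x,y)-x$ is strictly decreasing in $x\in[0,\infty)$. It satisfies
all the conclusions of Theorem \ref{main} except possibly (iv), which must fail
for a strictly decreasing extension when $\min\Phi=0$.
\end{remark}

\begin{remark}
The proof of (vi) used only that the graph of $\Phi$ contains no whole straight
line. This weaker condition is also necessary. Suppose that
$\Phi(z+sv)=\Phi(z)+sc$ for all $s\in\R$, where $z\in\dom\Phi$ and $v\neq0$.
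Let $\varphi$ be any lower semicontinuous convex extension, set equal to
$\infty$ for $x<0$. Every affine minorant of $\varphi$ has derivative $c$ in the
direction $(0,v)$. Taking the supremum of these minorants gives
$\varphi(x,y+sv)=\varphi(x,y)+sc$ for all $x,y,s$.
\end{remark}

For particular $\Phi$ one can use fewer minorants and other constants $c_k$,
chosen so that the series can be summed.

\begin{example}
Let $n=1$, with $\Phi(y)=0$ for $y\leq0$ and $\Phi(y)=\infty$ for $y>0$. Then
$\Phi(y)=\sup_{k\geq0}ky$. With $\ell_k(y)=ky$ and $c_k=\ln k!$, formula
\eqref{formula} becomes $\varphi(x,y)=xe^{y/x}$.
\end{example}

\section{Interpolation between two hyperplanes}
\label{interpolation}

Let $\Phi_0,\Phi_1$ be proper lower semicontinuous convex functions on $\R^n$.
Call a convex function $\varphi:[0,1]\times\R^n\to(-\infty,\infty]$ an
{\it interpolant} if it is finite on $(0,1)\times\R^n$ and
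\begin{equation}
\label{ends}
\varphi(i,y)=\lim_{x\to i,\;0<x<1}\varphi(x,y)=\Phi_i(y)
\qquad\text{for }i=0,1\text{ and all }y\in\R^n.
\end{equation}
Ball and Horner \cite[Remark 4]{ballhorner} ask which pairs have an
interpolant.

We recall some standard facts about a proper lower semicontinuous convex
function $f$ and its conjugate $f^*(b)=\sup_y(b\cdot y-f(y))$. The
{\it recession function}
\[
f^\infty(v)=\lim_{s\to\infty}\frac{f(z+sv)-f(z)}{s}
\]
does not depend on the choice of $z\in\dom f$, and it is the support function
of the nonempty convex set $\dom f^*$ \cite[Theorems 8.5, 13.3]{rockafellar}.
It therefore determines the closure of $\dom f^*$, and hence the relative
interior $\ri\dom f^*$ \cite[Corollaries 13.1.1, 6.3.1]{rockafellar}. Moreover,
by \cite[Theorem 12.2, Corollary 12.2.2]{rockafellar},
\begin{equation}
\label{biconj}
f(y)=\sup_{b\in\ri\dom f^*}\big(b\cdot y-f^*(b)\big).
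\end{equation}

\begin{theorem}
An interpolant exists if and only if $\Phi_0^\infty=\Phi_1^\infty$. In that
case there is one that is real-analytic on $(0,1)\times\R^n$.
\end{theorem}

\begin{proof}
Let $\varphi$ be an interpolant, set equal to $\infty$ for $x\notin[0,1]$. Its
lower semicontinuous envelope $f$ is proper and convex, and the value of $f$ at
any point is the limit of $\varphi$ along a segment reaching that point from
the interior of $\dom\varphi$ \cite[Theorems 7.4, 7.5]{rockafellar}. Thus
$f(i,\cdot)=\Phi_i$ by \eqref{ends}. Computing $f^\infty$ from a point
$(i,z_i)$ with $z_i\in\dom\Phi_i$ gives
$\Phi_0^\infty(v)=f^\infty(0,v)=\Phi_1^\infty(v)$ for all $v$.

Conversely, if $\Phi_0^\infty=\Phi_1^\infty$, then $\dom\Phi_0^*$ and
$\dom\Phi_1^*$ have the same nonempty relative interior $D$. The function
\[
\Psi(x,y)=\sup_{b\in D}\big(b\cdot y-(1-x)\Phi_0^*(b)-x\Phi_1^*(b)\big)
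\]
is convex and lower semicontinuous on $\R^{n+1}$. By \eqref{biconj} it
satisfies $\Psi(i,\cdot)=\Phi_i$, and so it is proper. Theorem \ref{main} and
Remark \ref{decreasing} provide an extension $\psi(t,x,y)$ of $\Psi$ to
$t\geq0$ that is decreasing in $t$. Define
\[
\varphi(x,y)=\psi\big(x(1-x),x,y\big)\qquad\text{for }0\leq x\leq1.
\]
This function is convex, because $x(1-x)$ is concave while $\psi$ is convex and
decreasing in $t$. It is lower semicontinuous, it is real-analytic for $0<x<1$,
and $\varphi(i,\cdot)=\Phi_i$. The limit in \eqref{ends} at $x=0$ follows from
lower semicontinuity and the inequality
\[
\varphi(x,y)\leq(1-2x)\Phi_0(y)+2x\varphi(\tfrac12,y),\qquad 0<x<\tfrac12,
\]
and the limit at $x=1$ follows in the same way.
\end{proof}

\end{document}
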